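\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\Id{{\rm Id}}
\def\ad{{\rm ad}\,}
\def\Alt{{\rm Alt}}
\def\Hom{{\rm Hom}}
\def\op{{\rm op}}
\def\ot{\otimes}
\def\va{\varepsilon}
\def\Cc{\mathcal{C}}
\def\Oc{\mathcal{O}}
\def\Wc{\mathcal{W}}
\def\g{\mathfrak{g}}
\def\af{\mathfrak{a}}
\def\bfr{\mathfrak{b}}
\def\hf{\mathfrak{h}}
\def\sfr{\mathfrak{s}}

\begin{document}
\title{On the quantization of cross products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a Lie bialgebra that is the direct sum of two coisotropic subalgebras. This is the structure inherited by the classical limit of a cross product Hopf algebra. We show that the Etingof-Kazhdan quantization theorem, which holds for biproducts and double cross products, fails for cross products. In our examples, one of the two subalgebras does not lift to a coideal subalgebra of any quantization of $\g$, and the associated Poisson homogeneous space has no equivariant quantization. Thus Drinfeld's quantization problem for coisotropic subalgebras has a negative answer for finite dimensional Lie superbialgebras, and also for ordinary Lie bialgebras; in the second case $\g$ is infinite dimensional and the subalgebra has finite codimension. We also prove that a cross product bialgebra in a braided monoidal category is a Hopf algebra if and only if the identity morphisms of both factors are convolution invertible.
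\end{abstract}
\maketitle

\section*{Introduction}

A cross product bialgebra $A\#_\psi^\phi B$ is built from two objects $A$ and $B$ that are algebras and coalgebras, and that act and coact on each other. The notion is due to Bespalov and Drabant \cite{bd} and to Caenepeel, Ion, Militaru and Zhu \cite{cimz}. Radford's biproducts \cite{rad} and Majid's double cross products \cite{maj} are cases where two of the four actions and coactions are trivial. Bulacu, Caenepeel and Torrecillas \cite{bct} found necessary and sufficient axioms for the general case. They also described, by means of a single projection, the smash cross products and coproducts, where only one of the four is required to be trivial.

Once the axioms are known, the problem is to find their solutions. For quantized enveloping algebras there is a natural candidate for a complete answer. Etingof and Kazhdan \cite{ek1,ek2} proved that every Lie bialgebra can be quantized, in a functorial way, and Geer \cite{geer} extended this to Lie superbialgebras. Biproducts and double cross products are defined by bialgebra morphisms, so their infinitesimal versions can always be quantized. The infinitesimal version of a general cross product is a decomposition $\g=\af\oplus\bfr$ of a Lie bialgebra into two coisotropic subalgebras, that is, subalgebras that are also coideals. Does every such decomposition come from a cross product Hopf algebra?

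This is a case of an older problem, which goes back to Drinfeld's work on Poisson homogeneous spaces \cite{dr2}: given a coisotropic subalgebra $\af$ of $\g$, find a quantization of $\g$ in which $U(\af)$ lifts to a coideal subalgebra. Etingof and Kazhdan \cite{ek3} quantized a class of Poisson homogeneous spaces, and Ciccoli and Gavarini \cite{cg} related the quantizations of coisotropic subgroups and of Poisson quotients. Ohayon \cite{oh} solved the problem for a family of subalgebras of simple Lie bialgebras, and found an obstruction to solving it by universal formulas. Willwacher \cite{wil} showed that the evaluation at a zero of a Poisson structure need not deform to a character of the Kontsevich product. An obstruction of this kind does not by itself give a counterexample to Drinfeld's problem, because one is free to change the quantization of $\g$. We do not know of an earlier example of a coisotropic subalgebra that is obstructed in every quantization.

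Our main result, Theorem \ref{th:main}, provides such examples. The Lie algebra $\g$ consists of the Hamiltonian vector fields on a symplectic space or superspace $V$, together with the Euler vector field $E$. The cobracket is triangular, and $\af$ consists of the Hamiltonian fields that vanish at the origin. If $V$ is odd, then $\g$ is a finite dimensional Lie superbialgebra. If $V$ is even, then $\g$ is an ordinary Lie bialgebra, and $\af$ has finite codimension. In both cases $\af$ has a complement that is a sub-bialgebra. So quantization already fails for smash cross coproducts, see Corollary \ref{co:cross}. We do not settle the case of finite dimensional ordinary Lie bialgebras.

The final contradiction is the classical one of Groenewold and van Hove \cite{gro,vh}: the Poisson bracket of polynomials cannot be turned into the commutator of the Weyl algebra. The work consists in showing that no quantization of $\g$ escapes it. The Hamiltonian algebra by itself does escape, since it can be deformed to the Moyal algebra, and the Euler field is there to exclude this. In Section \ref{se:ham} we compute the cohomology of $\g$ that we need. In Section \ref{se:quant} we deduce that every quantization of $\g$ is a twist of a cocommutative one, whose Lie algebra is graded. In Section \ref{se:obs} we find a Weyl algebra inside any quantization of the homogeneous space, and conclude.

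Section \ref{se:antipode} is independent of the rest. It answers a question left open in \cite[Remark 4.8]{bct}, by showing that both factors of a cross product Hopf algebra have two-sided antipodes.

\section{Preliminary results}\label{se:prelim}

Let $\Cc$ be a strict braided monoidal category, with braiding $c$, and let $H=A\#_\psi^\phi B$ be a cross product bialgebra in $\Cc$. Thus $H=A\ot B$ is a bialgebra, with the tensor product unit and counit, and with
\begin{gather*}
m=(m_A\ot m_B)(\Id\ot\psi\ot\Id),\\
\Delta=(\Id\ot\phi\ot\Id)(\Delta_A\ot\Delta_B).
\end{gather*}
We have algebra morphisms $j=\Id_A\ot\eta_B$ and $i=\eta_A\ot\Id_B$, and coalgebra morphisms $p=\Id_A\ot\va_B$ and $\pi=\va_A\ot\Id_B$. They satisfy $pj=\Id_A$ and $\pi i=\Id_B$, and both $m(j\ot i)$ and $(p\ot\pi)\Delta$ are the identity of $H$, see \cite[Prop. 7.1]{bct}. Put $\alpha=jp$ and $\beta=i\pi$. The unit and counit conditions in \cite[(2.1), (2.3), (4.2), (4.3)]{bct} give
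\begin{gather}
\alpha m(j\ot\Id)=m(j\ot\alpha),\qquad \beta m(\Id\ot i)=m(\beta\ot i),\label{eq:lin}\\
\alpha m(\Id\ot i)=\alpha\ot\va_B,\qquad \beta j=\eta\va_A,\label{eq:triv}\\
(\Id\ot\alpha)\Delta j=\Delta j,\qquad (\beta\ot\Id)\Delta i=\Delta i.\label{eq:coid}
\end{gather}
By \eqref{eq:coid}, $A$ is a left and $B$ is a right coideal subalgebra of $H$.

From Section \ref{se:lie} on, $k$ is an algebraically closed field of characteristic $0$, and we work with $k$-superspaces. We drop the prefix ``super''. Commutators, symmetric and exterior powers follow the sign rule, and structure maps and cocycles are even. Multilinear identities are written for even elements; to apply them to odd elements, multiply these by odd Grassmann scalars. A $k[[\hbar]]$-module is topologically free if it is isomorphic to $M[[\hbar]]$ for some space $M$. Tensor products of such modules are completed $\hbar$-adically.

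A {\sl quantization} of a Lie bialgebra $(\g,\delta)$ is a topologically free Hopf algebra $H$ over $k[[\hbar]]$, with a Hopf algebra isomorphism $H/\hbar H\cong U(\g)$, such that $\hbar^{-1}(\Delta-\Delta^\op)$ induces $\delta$ on $\g$. The adjoint action of $x\in\g$ on a tensor $t$ is denoted by $x\cdot t$.

We will use two standard facts. First, let $d$ be the differential of the cobar complex of the coalgebra $U(\g)$, so that
\[
df=1\ot f-(\Delta\ot\Id)f+(\Id\ot\Delta)f-f\ot 1
\]
for $f\in U(\g)^{\ot 2}$. Then every $3$-cocycle is the sum of a coboundary and an element of $\Lambda^3\g$, see \cite{dr1}. The same holds for the normalized complex.

Secondly, let $K$ be a cocommutative topologically free bialgebra with $K/\hbar K=U(\g)$. Then the primitive elements of $K$ form a topologically free Lie algebra $\g_\hbar$, and $\g_\hbar/\hbar\g_\hbar=\g$, see \cite{dr1}. Indeed, the convolution logarithm of $\Id_K$ converges pointwise. It is a projection onto $\g_\hbar$, and reduces modulo $\hbar$ to the corresponding projection of $U(\g)$ onto $\g$.

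\section{The antipode of a cross product}\label{se:antipode}

It is shown in \cite[Prop. 4.7]{bct} that $A\#_\psi^\phi B$ is a Hopf algebra if $\Id_A$ and $\Id_B$ are convolution invertible. In the other direction, only one-sided inverses were obtained there.

\begin{theorem}\label{th:antipode}
A cross product bialgebra $H=A\#_\psi^\phi B$ in $\Cc$ is a Hopf algebra if and only if $\Id_A$ and $\Id_B$ are convolution invertible. If $S$ is the antipode of $H$, then their inverses are $p(\beta*S)j$ and $\pi(S*\alpha)i$.
\end{theorem}

\begin{proof}
Assume that $S$ exists, and put $u=\beta*S$. Since $\alpha*\beta=\Id_H$, we have $\alpha*u=\eta\va$. Let $m_4:\ H^{\ot 4}\to H$ be the iterated multiplication. From \eqref{eq:lin}, \eqref{eq:coid} and $Sm=mc(S\ot S)$, we obtain
\[
um(\Id\ot i)=m_4(\beta\ot\Id\ot S\ot S)(\Id\ot c_{H,H\ot H})(\Delta\ot\Delta i).
\]
Now $c_{H,H\ot H}(\Id\ot\Delta i)=(\Delta i\ot\Id)c_{H,B}$. So the antipode axiom applies to the two middle factors, and
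\begin{equation}\label{eq:u}
um(\Id\ot i)=u\ot\va_B.
\end{equation}
Recall that $m(j\ot i)=\Id_H$. Using successively \eqref{eq:coid} together with \eqref{eq:u}, then \eqref{eq:triv}, and then \eqref{eq:coid} again, we find
\begin{align*}
u*\alpha&=m(um\ot\alpha m)(\Id\ot c\ot\Id)(\Delta j\ot\Delta i)
=m(u\ot\alpha m)(\Delta j\ot i)\\
&=(u*\alpha)j\ot\va_B=(u*\Id_H)j\ot\va_B=\beta j\ot\va_B=\eta\va .
\end{align*}
Hence $u$ is the two-sided inverse of $\alpha$.

By \eqref{eq:u}, $u\alpha=u$. By \eqref{eq:lin}, $\alpha*(\alpha u)=\alpha(\alpha*u)=\eta\va$, so $\alpha u=u$ as well. Thus $u=j(puj)p$. The map $f\mapsto jfp$ is an injective morphism of convolution monoids from $\Hom_\Cc(A,A)$ to $\Hom_\Cc(H,H)$, and sends $\Id_A$ to $\alpha$. It follows that $puj$ is the inverse of $\Id_A$. The assertion on $B$ follows after we reverse the tensor product of $\Cc$, which interchanges the two factors.
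\end{proof}

\section{Cross product Lie bialgebras}\label{se:lie}

A Lie subalgebra $\af$ of a Lie bialgebra $\g$ is {\sl coisotropic} if $\delta(\af)\subseteq\af\ot\g+\g\ot\af$. In this case, the algebra
\[
O=\big(U(\g)/U(\g)\af\big)^*
\]
is the algebra of functions on a formal Poisson homogeneous space. It is a right $U(\g)$-module algebra. Its Poisson bracket vanishes at the origin, which is the character given by evaluation at the class $\overline{1}$ of $1$.

\begin{definition}\label{de:quant}
Let $\af\subseteq\g$ be coisotropic, and let $H$ be a quantization of $\g$.
\begin{itemize}
\item[(i)] A {\sl quantization of $\af$ in $H$} is a left or right coideal subalgebra $A$ of $H$ that is a direct summand as a $k[[\hbar]]$-module, and reduces to $U(\af)$ modulo $\hbar$.
\item[(ii)] A {\sl quantization of the homogeneous space over $H$} is a topologically free right $H$-module algebra $\Oc$, with $\Oc/\hbar\Oc\cong O$ as $U(\g)$-module algebras, such that the bracket induced on $O$ by $\hbar^{-1}[-,-]$ vanishes at the origin.
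\item[(iii)] A {\sl cross product Lie bialgebra} is a Lie bialgebra with a decomposition $\g=\af\oplus\bfr$ into two coisotropic subalgebras.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:limit}
Let $H=A\#_\psi^\phi B$ be a quantization of $\g$. Then $A$ and $B$ are quantizations of coisotropic subalgebras $\af$ and $\bfr$, and $\g=\af\oplus\bfr$.
\end{lemma}

\begin{proof}
By \eqref{eq:coid}, $A$ and $B$ are one-sided coideal subalgebras, and they are direct summands of $H$. Since $U(\g)$ is cocommutative, their reductions are sub-bialgebras, and so have the form $U(\af)$ and $U(\bfr)$. Multiplication is a coalgebra isomorphism $U(\af)\ot U(\bfr)\to U(\g)$. Taking primitive elements gives $\g=\af\oplus\bfr$. Finally, $\Delta-\Delta^\op$ maps $A$ to the direct summand $A\ot H+H\ot A$ of $H\ot H$. Hence $\af$ is coisotropic, and similarly for $\bfr$.
\end{proof}

\begin{lemma}\label{le:space}
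If $\af$ has a quantization in $H$, then the homogeneous space has a quantization over $H$.
\end{lemma}

\begin{proof}
Let $A$ be the quantization and $A^+=A\cap{\rm Ker}\,\va$. Choose a basis of $U(\g)$ as a right $U(\af)$-module, and lift its span to a subspace $M$ of $H$. Then multiplication $M[[\hbar]]\ot A\to H$ is bijective, since it is bijective modulo $\hbar$. So the quotient $C$ of $H$ by the closure of $HA^+$ is topologically free, and $C/\hbar C=U(\g)/U(\g)\af$. As $A^+$ is a coideal, $C$ is a left $H$-module coalgebra, in which the class of $1$ is grouplike. Take $\Oc=\Hom_{k[[\hbar]]}(C,k[[\hbar]])$.
\end{proof}

\begin{remark}\label{re:classical}
Let $Q$ be the quantization functor of \cite{ek2,geer}. If $\af$ and $\bfr$ are both sub-bialgebras, then multiplication $Q(\af)\ot Q(\bfr)\to Q(\g)$ is bijective, so $Q(\g)$ is a double cross product. If $\bfr$ is a sub-bialgebra and $\af$ is an ideal, then $Q(\g)$ has a Hopf algebra projection onto $Q(\bfr)$, so it is a biproduct. The case where we only assume that $\bfr$ is a sub-bialgebra is the infinitesimal version of the smash cross coproducts of \cite[Theorem 6.6]{bct}. Our examples will be of this type.
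\end{remark}

\section{The Hamiltonian cross product}\label{se:ham}

Let $V$ be a space of dimension $2m$, with $m\geq 7$, that is either purely even or purely odd. Let $\omega$ be a nondegenerate skew form on $V$; in the odd case, this is a symmetric form in the ordinary sense. The symmetric algebra $P=\bigoplus_j P_j$ of $V$ is a polynomial or a Grassmann algebra. It has a Poisson bracket determined by $\{v,w\}=\omega(v,w)$, for $v,w\in V$.

Let $\hf$ be the sum of the $P_j$ with $j\geq 1$ in the even case, and with $1\leq j\leq 2m-1$ in the odd case. It is a Lie algebra under the Poisson bracket taken modulo constants, since in the odd case a bracket has no component in $P_{2m}$. Define
\[
\g=\hf\oplus kE,\qquad [E,f]=(j-2)f\quad (f\in P_j).
\]
In the odd case, $\hf$ is the Hamiltonian superalgebra of \cite{kac}, and $\dim\g=4^m-1$. The eigenspaces of $\ad E$ form a grading:
\[
\g_{-1}=V,\qquad \g_0=\sfr\oplus kE,\qquad \g_d=P_{d+2}\cap\hf\quad(d\geq 1).
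\]
Here $\sfr=P_2$ is the simple Lie algebra $\mathfrak{sp}_{2m}$ or $\mathfrak{so}_{2m}$. We use the following standard facts on its representations, see \cite{fh}.
\begin{itemize}
\item[(R1)] $P_0,\dots,P_6$ are simple, self-dual and pairwise non-isomorphic. The $\sfr$-module $\g$ is a direct sum of finite dimensional simple modules, with finite multiplicities.
\item[(R2)] For $1\leq j\leq 5$ we have $V\ot P_j\cong P_{j+1}\oplus P_{j-1}\oplus T_j$, where $T_j$ is simple and not isomorphic to any of $P_0,\dots,P_6$.
\item[(R3)] For $j=1,3$, the module $P_j$ occurs once in $\sfr\ot P_j$.
\end{itemize}

The Lie algebra $\g$ is generated by $\g_{-1}$, $\g_0$ and $\g_1$, because $\{P_3,P_j\}=P_{j+1}$ whenever $j\geq 3$ and $P_{j+1}\subseteq\hf$. In the even case this holds because the left hand side is nonzero and $P_{j+1}$ is simple. In the odd case, take an orthonormal basis $(\theta_a)$ of $V$. Then $\{\theta_a\theta_b\theta_c,\theta_c\theta_I\}=\pm\theta_a\theta_b\theta_I$ if $a,b,c$ are distinct and do not occur in the monomial $\theta_I$.

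Let $r=\sum_i v_i\ot v^i\in\Lambda^2V$ be the tensor inverse to $\omega$. Since $V$ is abelian in $\g$, the formula $\delta(x)=x\cdot r$ makes $\g$ a triangular Lie bialgebra. One quantization is obtained by twisting $U(\g)[[\hbar]]$ with $\exp(-\hbar r/2)$. Put
\begin{equation}\label{eq:ab}
\af=\sfr\oplus\bigoplus_{d\geq 1}\g_d,\qquad \bfr=V\oplus kE.
\end{equation}
These are subalgebras. We have $\delta(V)=\delta(\sfr)=0$, $\delta(E)=-2r$, and $\delta(P_j)\subseteq P_{j-1}\wedge V$ for $j\geq 3$. Hence $\g=\af\oplus\bfr$ is a cross product Lie bialgebra, in which $\bfr$ is a sub-bialgebra of dimension $2m+1$.

\begin{lemma}\label{le:inv}
$(\Lambda^3\g)^\g=0$.
\end{lemma}

\begin{proof}
A nonzero ideal of $\g$ is graded. Since $[V,x]\neq 0$ for every nonzero $x\in\g_d$ with $d\geq 0$, it contains a nonzero element of $V$, and so all of $V$. It therefore contains $[V,\g_4]=\g_3$.

An invariant tensor $t\in\Lambda^3\g$ has degree $0$, so its three factors have degree at most $2$. The elements $(\lambda\ot\mu\ot\Id)t$, with $\lambda,\mu\in\g^*$, span an ideal contained in $\bigoplus_{d\leq 2}\g_d$. This ideal is zero, and so $t=0$.
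\end{proof}

\begin{proposition}\label{pr:h1}
Every $1$-cocycle $\varphi:\ \g\to\Lambda^2\g$ is a coboundary.
\end{proposition}

\begin{proof}
By Whitehead's lemma we may assume that $\varphi(\sfr)=0$. Then $\varphi(E)$ is $\sfr$-invariant. After subtracting the coboundary of an $\sfr$-invariant element, we may assume that $\varphi(E)$ has degree $0$. But the degree $0$ part $(V\wedge P_3)\oplus\Lambda^2\g_0$ of $\Lambda^2\g$ has no $\sfr$-invariants. So $\varphi(\g_0)=0$, and $\varphi$ is $\g_0$-linear. In particular it preserves degrees.

Let $\sum_a J_a\ot J^a$ be the Casimir tensor of $\sfr$. By (R1)--(R3), there are scalars $a_\pm$, $b_\pm$ and $\gamma$ such that, for $u\in V$ and $w\in P_3$,
\begin{align*}
\varphi(u)&=a_-E\wedge u+b_-\sum\nolimits_a J_a\wedge[J^a,u],\\
\varphi(w)&=a_+E\wedge w+b_+\sum\nolimits_a J_a\wedge[J^a,w]+\gamma\sum\nolimits_i v_i\wedge v^iw.
\end{align*}
It suffices to show that these scalars vanish. Choose an orthogonal decomposition $V=V_1\oplus V_2$ into nondegenerate subspaces of dimension at least $6$. If $u\in\hf$ is a polynomial in $V_1$ and $w\in\hf$ is a polynomial in $V_2$, then $[u,w]=0$, and so
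\begin{equation}\label{eq:comm}
u\cdot\varphi(w)-w\cdot\varphi(u)=0.
\end{equation}

First take nonzero $u\in S^3V_1$ and $w\in S^3V_2$. The component of \eqref{eq:comm} in $V\wedge P_5$ tells us that $\gamma(\{u,vw\}-\{w,vu\})=0$, for all $v\in V$. Choose $v\in V_1$ with $\{u,v\}\neq 0$. Then $\{w,vu\}=0$ and $\{u,vw\}=\{u,v\}w\neq 0$. Hence $\gamma=0$.

Next take nonzero $u\in V_1$ and $w\in S^3V_2$. Since $[w,[J^a,u]]=[u,[J^a,w]]$, the relation \eqref{eq:comm} becomes
\begin{equation}\label{eq:three}
\begin{split}
(a_+-a_-)\,u\wedge w&-(b_++b_-)\sum\nolimits_a[J_a,u]\wedge[J^a,w]\\
&+(b_+-b_-)\sum\nolimits_a J_a\wedge[u,[J^a,w]]=0.
\end{split}
\end{equation}
In the orthogonal decomposition $\sfr=S^2V_1\oplus V_1V_2\oplus S^2V_2$, only the middle summand contributes to the two sums. Let $(e_i),(e^i)$ and $(f_l),(f^l)$ be dual bases of $V_1$ and of $V_2$. The corresponding part of the Casimir tensor is a nonzero multiple of $\sum_{i,l}e_if_l\ot e^if^l$. So the two sums in \eqref{eq:three} are nonzero multiples of
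\[
\sum\nolimits_l f_l\wedge u\{f^l,w\}\qquad{\rm and}\qquad \sum\nolimits_l uf_l\wedge\{f^l,w\}.
\]
These are nonzero elements of $V_2\wedge V_1S^2V_2$ and of $V_1V_2\wedge S^2V_2$, while $u\wedge w$ lies in $V_1\wedge S^3V_2$. The three tensors are thus linearly independent, and we get $b_+=b_-=0$ and $a_+=a_-$.

Finally, for $u\in V_1$ and $w\in V_2$, the relation \eqref{eq:comm} reads $2a_-\,u\wedge w=0$. Hence $a_-=0$.
\end{proof}

\section{The quantizations of the Hamiltonian Lie bialgebra}\label{se:quant}

We keep the notation of Section \ref{se:ham}. For a Hopf algebra $H$ and an even invertible $F\in H\ot H$ with $(\va\ot\Id)F=(\Id\ot\va)F=1$, put $\Delta_F=F\Delta(-)F^{-1}$ and
\[
\Phi_F=(1\ot F)\,(\Id\ot\Delta)(F)\,(\Delta\ot\Id)(F^{-1})\,(F^{-1}\ot 1).
\]
Then $(H,\Delta_F,\Phi_F)$ is a quasi-bialgebra. If $\Phi_F=1$, then $F$ is called a twist, and $(H,\Delta_F)$ is a bialgebra. The proof of the next result adapts the method of \cite{dr1}.

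\begin{proposition}\label{pr:twist}
Let $H$ be any quantization of $\g$. There is a twist $F\in H\ot H$, with $F\equiv 1+\hbar r/2$ modulo $\hbar^2$, such that $\Delta_F$ is cocommutative.
\end{proposition}

\begin{proof}
Write $D=\Delta_F-\Delta_F^\op$. Suppose that $\Phi_F\equiv 1$ and $D\equiv 0$ modulo $\hbar^n$, for some $n\geq 1$. We will obtain the same congruences modulo $\hbar^{n+1}$, after multiplying $F$ by an element congruent to $1$ modulo $\hbar^n$. Elements of tensor powers of $U(\g)^+$ are lifted to tensor powers of $H^+$.

Write $\Phi_F\equiv 1+\hbar^n t$ modulo $\hbar^{n+1}$. By the pentagon identity, $t$ is a normalized cobar cocycle. Replacing $F$ by $(1+\hbar^nf)F$ changes $t$ by $df$. So we may assume that $t\in\Lambda^3\g$. Let $\Alt$ be the alternating sum over the permutations of three factors. We have
\begin{align*}
\Alt\,(\Delta_F\ot\Id)\Delta_F&=\tfrac12\Alt\,(D\ot\Id)\Delta_F,\\
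\Alt\,(\Id\ot\Delta_F)\Delta_F&=\tfrac12\Alt\,(D\ot\Id)\Delta_F^\op.
\end{align*}
Their difference is $\frac12\Alt\,(D\ot\Id)D$, which is divisible by $\hbar^{2n}$. On the other hand, $(\Id\ot\Delta_F)\Delta_F$ is the conjugate of $(\Delta_F\ot\Id)\Delta_F$ by $\Phi_F$. So on a lift of $x\in\g$, the difference is congruent to $6\hbar^n\,x\cdot t$ modulo $\hbar^{n+1}$. It follows that $t$ is invariant, and $t=0$ by Lemma \ref{le:inv}.

Now $\Delta_F$ is coassociative modulo $\hbar^{n+1}$. Therefore the map $\delta_n:\ U(\g)\to U(\g)^{\ot 2}$ induced by $\hbar^{-n}D$ is skew, is a derivation along the comultiplication, and satisfies the co-Leibniz rule. As for the classical limit, it restricts to a $1$-cocycle $\g\to\Lambda^2\g$. By Proposition \ref{pr:h1}, there is $\rho\in\Lambda^2\g$ such that $\delta_n(x)=x\cdot\rho$, for all $x\in\g$. Replace $F$ by $(1+\hbar^n\rho/2)F$. Then $\delta_n$ becomes zero, and $\Phi_F$ does not change modulo $\hbar^{n+1}$, because $d\rho=0$.

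We start from $F=1$ and $n=1$, where we can take $f=0$ and $\rho=r$. The process converges to the required twist.
\end{proof}

The primitive elements of $(H,\Delta_F)$ form a deformation $\g_\hbar$ of the Lie algebra $\g$. The Euler element forces this deformation to be graded.

\begin{lemma}\label{le:graded}
Let $\g_\hbar$ be a topologically free Lie algebra with $\g_\hbar/\hbar\g_\hbar=\g$. The inclusion of $\sfr$ lifts to $\g_\hbar$. Moreover, $\g_\hbar$ is the completed direct sum of $\sfr$-submodules $\g_{d,\hbar}\cong\g_d[[\hbar]]$ lifting the $\g_d$, and
\[
[\g_{d,\hbar},\g_{e,\hbar}]\subseteq\g_{d+e,\hbar}.
\]
\end{lemma}

\begin{proof}
The inclusion lifts order by order, as $H^2(\sfr,\g)=0$. Each $\g_\hbar/\hbar^n\g_\hbar$ is then a locally finite, hence semisimple, $\sfr$-module. So we can choose an $\sfr$-linear section, and identify $\g_\hbar$ with $\g[[\hbar]]$ as an $\sfr$-module.

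Now $\ad E$ commutes with $\sfr$, and preserves the isotypic components of $\g_\hbar$. These are free of finite rank, by (R1). By Hensel's lemma, each of them splits into summands on which $\ad E-d$ is topologically nilpotent, for the various integers $d$. Let $\g_{d,\hbar}$ be the sum of the summands belonging to $d$. It is an $\sfr$-stable direct summand that reduces to $\g_d$, so it is isomorphic to $\g_d[[\hbar]]$.

Since $\ad E$ is a derivation, the powers of $\ad E-(d+e)$ tend to zero on $[\g_{d,\hbar},\g_{e,\hbar}]$. This operator is invertible on $\g_{l,\hbar}$ for $l\neq d+e$, and the last assertion follows.
\end{proof}

\section{The obstruction}\label{se:obs}

Assume that $H$ is a quantization of $\g$, and that $\Oc$ is a quantization over $H$ of the homogeneous space of $\af$. We will derive a contradiction.

Take $F$ as in Proposition \ref{pr:twist}, and replace the multiplication $m$ of $\Oc$ by $\varphi\ot\chi\mapsto m((\varphi\ot\chi)\cdot F)$. Then $\Oc$ is a right module algebra over $(H,\Delta_F)$. So $\g_\hbar$ acts on $\Oc$ by derivations, via $u\cdot\varphi=-\varphi\cdot u$. By Definition \ref{de:quant}(ii), the new commutator satisfies
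\begin{equation}\label{eq:origin}
\big(\hbar^{-1}[\varphi,\chi]\big)(0)=\sum\nolimits_i(v_i\cdot\varphi)(0)\,(v^i\cdot\chi)(0),
\end{equation}
where $\varphi(0)$ means that we reduce modulo $\hbar$ and evaluate at the origin.

We identify $\g_{d,\hbar}$ with $\g_d[[\hbar]]$, as in Lemma \ref{le:graded}. Then $V$ is an abelian subalgebra of $\g_\hbar$, normalized by $\sfr$. Let $Z$ be the subalgebra of $V$-invariants of $\Oc$.

\begin{lemma}\label{le:Z}
$Z$ is an even commutative domain, on which $\sfr$ acts trivially. There are a nonzero $\kappa\in Z$ and an $\sfr$-linear map $x:\ V\to\Oc$ such that, for $v,w\in V$,
\[
v\cdot x(w)=\omega(v,w),\qquad [x(v),Z]=0,\qquad [x(v),x(w)]=\kappa\,\omega(v,w).
\]
\end{lemma}

\begin{proof}
The $U(V)$-module $U(\g)/U(\g)\af$ is free, with basis $E^n\overline{1}$, $n\geq 0$. Hence $H^1(V,O)=0$, and $O^V=k[E]^*$ is a power series ring $k[[\sigma]]$. The action of $\sfr$ on $O^V$ is trivial, because $\sfr$ commutes with $E$ and annihilates $\overline{1}$. By successive approximation, $H^1(V,\Oc)=0$ and $Z/\hbar Z=k[[\sigma]]$. In particular, $Z$ is even and has no zero divisors.

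If $Z$ were not commutative, then the lowest order term of its commutator would be a nonzero skew biderivation of $k[[\sigma]]$. There is none, since a derivation of $k[[\sigma]]$ is determined by its value at $\sigma$. We also have $\sfr\cdot Z\subseteq\hbar Z$. As $\sfr=[\sfr,\sfr]$, it follows that $\sfr\cdot Z\subseteq\hbar^nZ$ for all $n$, so $\sfr\cdot Z=0$.

Let $X$ consist of the $\varphi\in\Oc$ such that $V\cdot\varphi\subseteq k[[\hbar]]$. Since $H^1(V,\Oc)=0$, we have an exact sequence of $\sfr$-modules
\[
0\to Z\to X\to V[[\hbar]]\to 0,
\]
where $\varphi$ is sent to the element $w$ for which $v\cdot\varphi=\omega(v,w)$, for all $v$. The Casimir operator is zero on $Z$ and a nonzero scalar on $V[[\hbar]]$. So the sequence splits, and this defines $x$.

For $z\in Z$, the commutators $[x(v),z]$ and $[x(v),x(w)]$ are annihilated by $V$, and so lie in $Z$. The first is an $\sfr$-invariant linear function of $v$, hence zero. The second is an $\sfr$-invariant bilinear function of $v$ and $w$, hence equal to $\kappa\,\omega(v,w)$ for some $\kappa\in Z$. By \eqref{eq:origin}, $(\hbar^{-1}\kappa)(0)=\pm1$.
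\end{proof}

Let $\Wc$ be the subalgebra of $\Oc$ generated by $Z$ and $x(V)$. Let $s:\ Z\ot_kP\to\Wc$ be the $Z$-linear map that sends $v_1\cdots v_j$ to the symmetrized product of $x(v_1),\dots,x(v_j)$. It is surjective and $\sfr$-linear. For $v\in V$ and $f\in P$, we have
\begin{equation}\label{eq:der}
v\cdot s(f)=s(\{v,f\}),\qquad [x(v),s(f)]=\kappa\,s(\{v,f\}).
\end{equation}
Write $V^j\cdot\varphi=0$ if all products of $j$ elements of $V$ annihilate $\varphi\in\Oc$. If $V^{j+1}\cdot\varphi=0$, then the $j$-th derivatives of $\varphi$ form a symmetric $j$-linear form on $V$ with values in $Z$. This form comes from a unique element of $Z\ot_kP_j$. By induction on $j$, it follows that $s$ is injective, and that
\begin{equation}\label{eq:filt}
\{\varphi\in\Oc~|~V^{j+1}\cdot\varphi=0\}=s\big(Z\ot_k(P_0\oplus\cdots\oplus P_j)\big).
\end{equation}
Thus $\Wc$ is a Weyl or a Clifford algebra over $Z$, and it is free as a $Z$-module.

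\begin{lemma}\label{le:inner}
Let $d\in\{1,2,3\}$. Then $\g_{d,\hbar}$ preserves $\Wc$, and there is a nonzero $c_d\in Z$ such that
\[
\kappa\,u\cdot\varphi=c_d\,[s(u),\varphi]
\]
for all $u\in\g_{d,\hbar}=P_{d+2}[[\hbar]]$ and $\varphi\in\Wc$.
\end{lemma}

\begin{proof}
Let $z\in Z$ and $w\in V$. Commuting elements of $V$ past $u$, we find
\begin{align}
v_0\cdots v_d\cdot(u\cdot z)&=[v_0,[\dots,[v_d,u]\dots]]\cdot z,\notag\\
v_0\cdots v_d\cdot(u\cdot x(w))&=[v_0,[\dots,[v_d,u]\dots]]\cdot x(w).\label{eq:top}
\end{align}
The other terms vanish, because $V\cdot z=0$ and $V\cdot x(w)$ consists of constants. By Lemma \ref{le:graded}, the iterated bracket lies in $V[[\hbar]]$. So the first expression is zero and the second is a constant. This gives $V^{d+1}\cdot(u\cdot z)=0$ and $V^{d+2}\cdot(u\cdot x(w))=0$.

By \eqref{eq:filt}, the map $u\mapsto u\cdot z$ is an $\sfr$-linear map from $P_{d+2}$ to a sum of copies of $P_0,\dots,P_d$. It is zero by (R1). In the same way, $u\ot w\mapsto u\cdot x(w)$ is an $\sfr$-linear map from $P_{d+2}\ot V$ to $Z\ot_k(P_0\oplus\cdots\oplus P_{d+1})$. By (R1) and (R2), there is $c_d\in Z$ such that
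\[
u\cdot x(w)=c_d\,s(\{u,w\}).
\]
For suitable $u,v_0,\dots,v_d$, the iterated bracket in \eqref{eq:top} is nonzero modulo $\hbar$. Since $\omega$ is nondegenerate, it follows that $c_d\neq 0$.

We now see that $\kappa u$ and $c_d\,\ad s(u)$ are $Z$-linear derivations of $\Wc$. They agree on $x(V)$, by \eqref{eq:der}, so they are equal.
\end{proof}

\begin{theorem}\label{th:main}
Let $\g$ be the Lie bialgebra of Section \ref{se:ham}, let $\af$ be the coisotropic subalgebra \eqref{eq:ab}, and let $H$ be any quantization of $\g$. Then the homogeneous space of $\af$ has no quantization over $H$, and $\af$ has no quantization in $H$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:space}, it suffices to prove the first assertion. Suppose that it fails, and keep the above notation. Take $u\in P_3$ and $w\in P_4$. By Lemma \ref{le:graded}, their bracket $t$ in $\g_\hbar$ lies in $P_5[[\hbar]]$. By Lemma \ref{le:inner}, $\kappa^2t$ acts on $\Wc$ both as $c_1c_2\,\ad[s(u),s(w)]$ and as $\kappa c_3\,\ad s(t)$. So
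\[
c_1c_2\,[s(u),s(w)]-\kappa c_3\,s(t)
\]
commutes with $x(V)$. By \eqref{eq:der}, this element lies in $Z$. Since $Z$ is a domain and $c_1c_2\neq 0$, we conclude that $[s(u),s(w)]$ has no component in $s(Z\ot_kP_1)$.

In the even case, choose $p,q\in V$ with $\omega(p,q)=1$, and a nonzero $y\in V$ orthogonal to both. Take $u=p^3$ and $w=q^3y$. From $[x(p),x(q)]=\kappa$ we compute
\[
[s(u),s(w)]=9\kappa\,s(p^2q^2y)+\tfrac32\kappa^3\,x(y).
\]
In the odd case, choose orthonormal $\theta_1,\dots,\theta_4\in V$, and take $u=\theta_1\theta_2\theta_3$ and $w=u\theta_4$. The elements $x(\theta_a)$ anticommute and have square $\kappa/2$. Hence
\[
[s(u),s(w)]=2\,s(u)^2x(\theta_4)=-\tfrac14\kappa^3\,x(\theta_4).
\]
In both cases the component in $s(Z\ot_kP_1)$ is nonzero, because $\kappa\neq 0$. This is a contradiction.
\end{proof}

Combining Theorem \ref{th:main} with Lemma \ref{le:limit}, we obtain the following.

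\begin{corollary}\label{co:cross}
There is a cross product Lie bialgebra $\g=\af\oplus\bfr$, with $\bfr$ a finite dimensional sub-bialgebra, that is not the classical limit of any cross product Hopf algebra. One can take for $\g$ either a finite dimensional Lie superbialgebra, or a finitely generated ordinary Lie bialgebra.
\end{corollary}

\begin{remark}
We do not know whether a coisotropic subalgebra of a finite dimensional ordinary Lie bialgebra always has a quantization. By Theorem \ref{th:main}, a positive answer cannot come from a construction that makes sense for Lie bialgebras in every symmetric tensor category, as that of Etingof and Kazhdan does. This remains so even if the subalgebra is assumed to have a complementary sub-bialgebra.
\end{remark}

\end{document}
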